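\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\QS}{\mathbf Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathsf e}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fp}{\mathrm{f.p.}\!}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\title{A construction of the massive Majorana fermion\\ coupled to Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
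We construct the partition function of a massive Majorana fermion coupled to Liouville quantum gravity on the sphere, and the associated law on surfaces, for every $\gamma\in(0,2)$ and every mass. For $\gamma=\sqrt3$ this is the continuum model proposed for the off-critical Ising model on random planar maps. Integrating out the fermion leaves a renormalised determinant of the Cauchy transform of a Gaussian multiplicative chaos. We show that it is a M\"obius invariant entire function of the mass, whose order is the KPZ exponent $p$. It has moments of all orders on the unit-area quantum sphere, also for complex masses. Consequently the fixed-area partition function is entire, of order at most $p$, and conformal perturbation theory has a positive radius of convergence, as predicted by Al.~Zamolodchikov.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and problem}

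The massive Majorana fermion describes the planar Ising model near its critical temperature. Coupled to gravity by the prescription of David and Distler--Kawai \cite{Dav88,DK89}, it has on the sphere the formal action
\begin{equation}\label{eq:action}
\frac1{4\pi}\int\big(|\nabla\phi|^2+2Q\phi\big)+\mu\int e^{\gamma\phi}
+\mathcal S_0(\psi,\bar\psi)+im\int\bar\psi\psi\,e^{a\phi}.
\end{equation}
Here $\gamma\in(0,2)$, $\mu$ is the cosmological constant, $\mathcal S_0$ is the massless fermion action and $m$ is the mass. Invariance under changes of coordinates requires
\begin{equation}\label{eq:parameters}
Q=\frac2\gamma+\frac\gamma2=\frac1a+\frac a2,\qquad a=Q-\sqrt{Q^2-2}\in(0,2-\sqrt2).
\end{equation}
The cosmological constant scales like $|m|^p$, where $p:=\gamma/a$. Since $\gamma^2=2p(p-2)/(p-1)$, we have $2<p<2+\sqrt2$. The fermion alone corresponds to $\gamma=\sqrt3$ and $p=3$. Other values of $\gamma$ arise on adding conformal ``spectator'' matter.

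For $m=0$ the fermion decouples, and the theory was constructed by David--Kupiainen--Rhodes--Vargas \cite{DKRV16}. For $m\neq0$, the basic quantity is the partition function at unit area divided by its massless value, which we call $Z(m)$. Zamolodchikov \cite[Secs.~4--5]{Zam05} argued on physical grounds that, for relevant perturbations such as this one, the perturbation series has a positive radius of convergence and $Z$ is entire of order $p$. Ishimoto and Zamolodchikov \cite{IZ06} computed $Z$ numerically for \eqref{eq:action} and compared it with the Ising model on random lattices. To our knowledge, $Z(m)$ has not been defined rigorously for any $m\ne0$. We define it, and prove the predicted analyticity and the predicted upper bound on its growth.

There are three difficulties. The mass $me^{a\phi}$ is a singular measure, and the second-order term of the fermion determinant diverges like a power of the cutoff. After renormalisation, this term has no sign. Finally, the interaction is marginal, so that a region where the mass is large looks the same at every scale. The only coercive quantity at our disposal is the area, which is a different chaos of the same field.

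\subsection{The renormalised determinant and the main result}

Let $\Sp\subset\R^3$ be the unit sphere, $\mathrm dx$ its uniform probability measure, and $d(x,y)=|x-y|/2$. If $x$ has stereographic coordinate $z$, set $\xi(x)=(z,1)/\sqrt{1+|z|^2}\in\C^2$, with $\xi=(1,0)$ at $z=\infty$. The massless propagator is
\[
S(x,y):=\frac1{[x,y]},\qquad [x,y]:=\xi_1(x)\xi_2(y)-\xi_2(x)\xi_1(y).
\]
It is antisymmetric, and $|S|=1/d$.

We call a random field $\phi$ \emph{admissible} if its law modulo additive constants is absolutely continuous with respect to that of the Gaussian free field with covariance $-\log d$. Let $M_\beta=e^{\beta\phi}\mathrm dx$ be its chaos measures, normalised as in Section~\ref{sec:scales}, and put
\[
M:=M_a,\qquad A:=M_\gamma(\Sp),\qquad \mathcal Kf(x):=\int S(x,y)f(y)\,M(\mathrm dy)\quad\text{on }L^2(M).
\]
The correlation functions of $i\bar\psi\psi$ are $|\Pf S(x_i,x_j)|^2$. Integrating out the fermion therefore gives the formal weight
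\[
\sum_{n\ge0}\frac{m^{2n}}{(2n)!}\int|\Pf S(x_i,x_j)|^2\dd M^{\otimes2n}=\det(1+m^2\mathcal K^*\mathcal K)^{1/2}.
\]
The trace $\Tr\mathcal K^*\mathcal K=\iint d^{-2}\dd M\dd M$ diverges. We replace it by
\begin{equation}\label{eq:Feps}
F^\varepsilon:=\iint k_\varepsilon(d)\dd M\dd M,\qquad
k_\varepsilon(d):=\frac{\mathbf 1_{d>\varepsilon}}{d^2}-\Big(\frac2{a^2}-1\Big)\frac{\mathbf 1_{d\le\varepsilon}}{\varepsilon^2}.
\end{equation}
The coefficient of the local counterterm is the only one for which the mean converges in the case of the free field. The limiting mean is then a Hadamard finite part, as in conformal perturbation theory.

\begin{theorem}[Renormalised determinant]\label{thm:det}
Let $\gamma\in(0,2)$ and let $\phi$ be admissible. Then $F^\varepsilon$ converges in probability to a limit $F$ as $\varepsilon\to0$. Almost surely $\mathcal K$ is compact, and its singular values $\lambda_1\ge\lambda_2\ge\dots$ satisfy $\lambda_{2j-1}=\lambda_{2j}$ and $\sum_j\lambda_j^4<\infty$. The entire function
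\begin{equation}\label{eq:D}
D(m)=D(m;\phi):=e^{m^2F/2}\prod_{j\ge1}(1+m^2\lambda_{2j}^2)\,e^{-m^2\lambda_{2j}^2}
\end{equation}
is M\"obius invariant: for each M\"obius map $g$, almost surely $D(\,\cdot\,;\phi\circ g+Q\log|g'|)=D(\,\cdot\,;\phi)$.
\end{theorem}

Here $|g'|$ is the conformal factor of $g$ in the round metric. Proposition~\ref{prop:identify} shows that $D$ is also the limit of Fredholm determinants with smooth cutoffs and a short-range counterterm.

Let $\QS$ be the law of the unit-area quantum sphere \cite{DKRV16,DMS21,AHS17}. We use the embedding described in Appendix~\ref{app:sphere}, in which the field is admissible. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,2)$. For every $k>0$ there is $C<\infty$ such that, for all $R>0$,
\begin{equation}\label{eq:main}
\E_\QS\Big[\max_{m\in\C,\,|m|\le R}|D(m)|^k+\max_{m\in[-R,R]}D(m)^{-k}\Big]\le Ce^{CR^p}.
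\end{equation}
In particular, $Z(m):=\E_\QS[D(m)]$ is an even entire function, and
\[
|Z(m)|\le Ce^{C|m|^p}\quad(m\in\C),\qquad Z(m)\ge C^{-1}e^{-C|m|^p}\quad(m\in\R).
\]
For each real $m$, the massive quantum sphere $\QS_m:=Z(m)^{-1}D(m)\,\QS$ is a probability measure equivalent to $\QS$.
\end{theorem}

\subsection{Main ingredients}

\paragraph{A flow with truncated mass.}
We reveal the field and the fermion propagator together, down to distance $e^{-t}$ at time $t$. At that time we cap the mass at $e^t$. The cap is eventually inactive because $Q>2$. We then apply It\^o's formula to the logarithm of the renormalised determinant. Its drift and quadratic variation are bounded by a local quantity $\nn_t$, which roughly counts the cells of size $e^{-t}$ in which the mass is of order $e^t$ or larger; see Proposition~\ref{prop:ito}.

\paragraph{Resolvent estimates.}
Let $h\le1$ be the capped mass in units of the cutoff. A cell may contribute at most $h^q$ for some $q>p$. Power counting gives $h^3$, which just fails at the Ising point. The antisymmetry of the Majorana propagator cancels this term, and Section~\ref{sec:resolvent} obtains $q=7/2$ for an arbitrary function $h$.

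\paragraph{Large fields cost area.}
An explicit exponential supermartingale shows that every multiple of $\int_0^\infty\nn_t\dd t$ is compensated by a multiple of $|m|^pA$; see Proposition~\ref{prop:area}.

\paragraph{Complex masses.}
The function $\log D$ is concave in $m^2\ge0$. Two-sided bounds at two real masses therefore control $D$ on a complex disc; see Lemma~\ref{lem:complex}.

\subsection{Properties of the theory}

\paragraph{Perturbation theory.}
At area $A$ the partition function is proportional to $A^{-1-2Q/\gamma}Z(mA^{1/p})$. The divergence at small area is removed, as usual, by differentiating in $\mu$. For an integer $n>2Q/\gamma$, put $s=n-2Q/\gamma$ and
\[
\mathcal Z_n(\mu,m):=\int_0^\infty A^{s-1}e^{-\mu A}Z(mA^{1/p})\dd A,\qquad Z(m)=\sum_{j\ge0}z_jm^{2j}.
\]

\begin{corollary}\label{cor:series}
There is $C<\infty$ such that, for $m\in\C$ and $\mu>C|m|^p$,
\[
\mathcal Z_n(\mu,m)=\sum_{j\ge0}z_j\,\Gamma(s+2j/p)\,\mu^{-s-2j/p}\,m^{2j},
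\]
and both sides converge absolutely. Moreover, there is $f_\gamma\in\R$ such that, for real $m$, the integral $\mathcal Z_n(\mu,m)$ is finite if $\mu>f_\gamma|m|^p$ and infinite if $\mu<f_\gamma|m|^p$.
\end{corollary}

\paragraph{The spectral exponent.}
The numbers $\pm1/\lambda_j$ play the role of the Dirac eigenvalues of the quantum surface. Their growth shows that the exponent in \eqref{eq:main} cannot be lowered.

\begin{theorem}\label{thm:order}
For admissible $\phi$, almost surely $D$ has order exactly $p$, and $\sum_j\lambda_j^r$ is finite for $r>p$ and infinite for $r<p$.
\end{theorem}

\begin{remark}
We do not exclude cancellations in the expectation. Thus we do not prove that $Z$ has order at least $p$, or that $f_\gamma\ne0$. At $\gamma=\sqrt3$ the matrix model predicts that $Z$ is an Airy function of $m^2$. We prove neither this formula nor the convergence of lattice models to $\QS_m$.
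\end{remark}

\subsection{Related work}

\begin{itemize}
\item The Ising model on random planar maps was solved by Kazakov and Boulatov--Kazakov \cite{BK87}; see \cite{DHL25} for a rigorous treatment and further references. Its third-order transition corresponds to $p=3$. The continuum problem treated here is the one formulated in \cite{Zam05,IZ06}.

\item The closest rigorous work is that of Lacoin--Rhodes--Vargas \cite{LRV22}. They couple Liouville theory to the Mabuchi energy, for $\gamma<1$ and genus at least two. That energy is the first correction in the small-mass expansion of a matter determinant \cite{FKZ12}. For Majorana fermions in smooth metrics, such expansions are derived in \cite{LEL23,NB23}. We start from the dressed action \eqref{eq:action} and keep the whole determinant.

\item Garban--Kupiainen \cite{GK25} show that the thermal perturbation of the Ising model is singular already in flat space. Our absolute continuity statement concerns only the law of the surface. For the spectrum of the Laplacian on a quantum surface, see Berestycki--Wong \cite{BW23}.

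\item We split a matter determinant into a second-order term, renormalised probabilistically, and a remainder estimated pathwise. This device appears in Seiler's work on the Yukawa model \cite{Sei75} and in the construction of the Abelian Higgs measure in \cite{BCCKM26}. Both models are super-renormalisable.

\item Flows in the scale parameter are used in \cite{BKe87,BG20}, and in martingale form in \cite{LRV23}. Our supermartingale comes from a supersolution of an equation of KPP type, whose relation to multiplicative cascades goes back to Derrida--Spohn \cite{DS88}. Lemma~\ref{lem:schatten} is a variant of the Kato--Seiler--Simon inequality \cite[Ch.~4]{Sim05}.
\end{itemize}

\subsection{Notation}

Constants $C$, and those implicit in $\lesssim$, depend on $\gamma$ and on displayed exponents unless stated otherwise. They never depend on the cutoff or the mass. Throughout,
\[
q:=7/2>p,\qquad \nu:=e^{2t}.
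\]
Integrals without a specified measure are taken with respect to $\mathrm dx$ or $\mathrm dx\,\mathrm dy$. We write $B(x,\delta)$ for a closed ball of $d$, which we call a cap. For fixed $x$, the variable $d(x,y)^2$ is uniform on $[0,1]$ under $\mathrm dy$.

We identify operators with their kernels, and functions with multiplication operators. The norm of $L^r(\mathrm dx)$ is $\|\cdot\|_r$, and the Schatten norm is $\|\cdot\|_{\mathfrak S_r}$. Finally, $\delta f:=f(x)-f(y)$ and $\langle\zeta\rangle:=(1+\zeta^2)^{1/2}$.

\section{Chaos measures and the second-order term}

\subsection{Scale decomposition}\label{sec:scales}

Frullani's formula gives, for a constant $c_0>0$,
\[
-\log d+c_0=\int_0^1\big(e^{-sd^2}-e^{-s}\big)\frac{\mathrm ds}{2s}+\int_0^\infty\dot C_t\dd t,\qquad \dot C_t:=e^{-\nu d^2}.
\]
Both integrands are positive definite, being power series in $1-d^2=(1+x\cdot y)/2$ with nonnegative coefficients. Let $X_0$ be a smooth centred Gaussian field whose covariance is the first integral. Let $W$ be an independent Gaussian martingale with values in $C^\infty(\Sp)$, with $W_0=0$ and $\mathrm d\langle W(x),W(y)\rangle_t=\dot C_t(x,y)\dd t$. Set $X_t=X_0+W_t$, with filtration $(\mathcal F_t)$. Then $X=X_\infty$ is a free field.

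For $j\le2$, the covariance of $\nu^{-j/2}\nabla^j\mathrm dW$ is $O(e^{-\nu d^2/2})\dd t$. By Schur's test, a local martingale with $\mathrm d\mathcal M=\int f_t\cdot\nu^{-j/2}\nabla^j\mathrm dW$ satisfies
\begin{equation}\label{eq:bracket}
\mathrm d\langle\mathcal M\rangle_t\lesssim\nu^{-1}\|f_t\|_2^2\dd t.
\end{equation}

We recall some standard facts about chaos measures \cite{RV14,BP24}. For $\beta\in(0,2)$, the martingale $e^{\beta X_t-\beta^2t/2}\mathrm dx$ converges weakly almost surely, and in $L^1$ on each Borel set, to a nonzero atomless measure $M_\beta$. This is a constant multiple of the circle-average chaos of $X$, and it fixes our normalisation for all admissible fields. Adding $c$ to the field multiplies $M_\beta$ by $e^{\beta c}$. The chaos of $\phi\circ g+Q\log|g'|$ is
\begin{equation}\label{eq:coordinate}
|g'|^{\beta Q-\beta^2/2-2}\,g^*M_\beta,
\end{equation}
where $g^*$ denotes pull-back. The exponent is $0$ for $\beta=\gamma$ and $-1$ for $\beta=a$. For all real $s<4/\beta^2$,
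\begin{equation}\label{eq:moments}
\E\big[M_\beta(B(x,\delta))^s\big]\lesssim\delta^{(2+\beta^2/2)s-\beta^2s^2/2},\qquad \delta\le1.
\end{equation}
We write
\[
M_t(x):=e^{aX_t(x)-a^2t/2},\qquad u_t:=\nu^{-1/2}M_t=e^{a(X_t-Qt)},\qquad A_t:=\nu\int u_t^p .
\]
Thus a time subscript on $M$ always refers to this approximation of $M=M_a$. By \eqref{eq:parameters}, $A_t=\int e^{\gamma X_t-\gamma^2t/2}\to A$. The next lemma is proved in Appendix~\ref{app:chaos}.

\begin{lemma}\label{lem:chaos}
The following hold almost surely.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $\max u_t\le e^{-a(Q-2)t+o(t)}$ and $\max|\nabla X_t|=o(t\nu^{1/2})$.
\item[(ii)] For some $\eta>0$ and a random $C$, every cap of radius $\delta$ has mass at most $C\delta^{1+\eta}$ for $M$ and for all the measures $M_t\dd x$.
\item[(iii)] For $M_\gamma$-almost every $x$ and $\beta\in\{a,\gamma\}$, $M_\beta(B(x,\delta))=\delta^{2+\beta^2/2-\beta\gamma+o(1)}$ as $\delta\to0$.
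\end{enumerate}
\end{lemma}

\subsection{Convergence of the renormalised trace}

Let $k$ be a function on $(0,1]$ such that $k(s)-cs^{-1-a^2/2}$ is integrable for some $c$. We define its finite part by linearity and the rule $\fp\int_0^bs^{-1-a^2/2}\dd s=-(2/a^2)b^{-a^2/2}$, which is compatible with rescaling $s$. Since $a<1$, the kernel $k=k(d^2)$ acts on smooth functions by
\[
kf(x):=\int k(d^2)\,(f(y)-f(x))\dd y+f(x)\;\fp\int_0^1k(s)\dd s.
\]
The associated symmetric form is
\begin{equation}\label{eq:form}
k[f,g]:=\int g\,kf=-\frac12\iint k\,\delta f\,\delta g+\Big(\fp\int_0^1k(s)\dd s\Big)\int fg .
\end{equation}
For integrable $k$ these are the usual operator and form. Put
\[
\ee(s):=\exp\Big(a^2\int_s^\infty e^{-r}\frac{\mathrm dr}{2r}\Big),\qquad T_t:=d^{-2}\,\ee(\nu d^2),\qquad F_t:=T_t[M_t,M_t].
\]
The function $s^{a^2/2}\ee(s)$ is smooth on $[0,\infty)$, and
\begin{equation}\label{eq:Tdot}
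\partial_tT_t=-a^2\dot C_tT_t .
\end{equation}
To prove M\"obius invariance, we allow the cutoff in \eqref{eq:Feps} to depend on the position.

\begin{proposition}\label{prop:F}
The limit $F=\lim_{t\to\infty}F_t$ exists almost surely. For every smooth symmetric $\ell>0$ on $\Sp\times\Sp$,
\[
F^{\varepsilon,\ell}:=\iint k_{\varepsilon\ell(x,y)}(d(x,y))\,M(\mathrm dx)M(\mathrm dy)\longrightarrow F\quad\text{in probability as }\varepsilon\to0.
\]
\end{proposition}

\begin{proof}
Constants may depend on $\ell$, and $\varepsilon$ is small. Write $k^\varepsilon=k_{\varepsilon\ell}(d)$, $T_t^\varepsilon=k^\varepsilon\ee(\nu d^2)$ and $T_t^0=T_t$. We have
\begin{equation}\label{eq:keps}
|k^\varepsilon|\lesssim\min(d^{-2},\varepsilon^{-2}),\qquad \int k^\varepsilon d^{-a^2}\dd y=-\frac2{a^2}+O(\varepsilon^{1-a^2}).
\end{equation}
Indeed, the integral equals $-2/a^2$ if $\ell(x,y)$ is replaced by $\ell(x,x)$. This replacement affects only the region $d\lesssim\varepsilon$. There it changes the kernel by $O(\varepsilon^{-1})$, except on an annulus $d\asymp\varepsilon$ of area $O(\varepsilon^3)$, where the change is $O(\varepsilon^{-2})$. By \eqref{eq:keps} and dominated convergence, $T_t^\varepsilon f\to T_tf$ boundedly for fixed $t$ and smooth $f$.

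We claim that, uniformly in $\varepsilon\ge0$ and $t\ge0$,
\begin{equation}\label{eq:Tbound}
|T_t^\varepsilon f(x)|\lesssim\sup_{B(x,\nu^{-1/2})}\big(|f|+\nu^{-1/2}|\nabla f|\big)+\int\min(\nu,d^{-2})|f(y)|\dd y .
\end{equation}
The region $\nu d^2>1$ gives the last term. On the remaining cap, if $\varepsilon\max\ell\ge\nu^{-1/2}$ we use $|k^\varepsilon|\lesssim\nu$. Otherwise write $\ee(\nu d^2)f(y)=(\nu d^2)^{-a^2/2}\tilde f(y)$. Then $|\tilde f(y)-\tilde f(x)|$ is at most $C\nu^{1/2}d$ times the supremum in \eqref{eq:Tbound}. By \eqref{eq:keps}, the integral of $k^\varepsilon d^{-a^2}$ over the cap is $O(\nu^{a^2/2})$. These two bounds prove the claim.

Set $F_t^\varepsilon=\int M_t\,T_t^\varepsilon M_t$. For $\varepsilon>0$ this is $\E[F^{\varepsilon,\ell}\mid\mathcal F_t]$, so it tends to $F^{\varepsilon,\ell}$. For all $\varepsilon\ge0$, It\^o's formula and the identity \eqref{eq:Tdot}, which also holds for $T^\varepsilon_t$, give
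\[
\mathrm dF_t^\varepsilon=2a\int(M_t\,T_t^\varepsilon M_t)\dd W_t .
\]
By Lemma~\ref{lem:chaos}(i), the supremum in \eqref{eq:Tbound} for $f=M_t$ is at most $e^{o(t)}M_t(x)$. The kernel $\min(\nu,d^{-2})$ has norm at most $1+2t$ on $L^4$. Hence, uniformly in $\varepsilon$,
\[
\nu^{-1}\|M_t\,T_t^\varepsilon M_t\|_2^2\le e^{o(t)}\,\nu\int u_t^4\le e^{o(t)}(\max u_t)^{4-p}A_t .
\]
The right-hand side is almost surely integrable in $t$. By \eqref{eq:bracket}, the local martingale $F_t=F_t^0$ has finite total bracket and so converges. Dominated convergence gives $\langle F^\varepsilon-F^0\rangle_\infty\to0$ almost surely. Since also $F_0^\varepsilon\to F_0^0$, the terminal values converge in probability.
\end{proof}

\section{Resolvent analysis}\label{sec:resolvent}

This section is deterministic. Fix $\nu\ge1$ and a continuous function $h\colon\Sp\to(0,1]$. On $L^2(\mathrm dx)$ define
\begin{equation}\label{eq:K}
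\begin{gathered}
S_\nu:=(1-e^{-\nu d^2})S,\qquad K:=\nu^{1/2}h^{1/2}S_\nu h^{1/2},\\
P:=K^*K(1+K^*K)^{-1},\qquad N:=K(1+K^*K)^{-1},\qquad L:=K-N=KP .
\end{gathered}
\end{equation}
The operator $K$ is trace class, $|K(x,y)|\le\nu\,h(x)^{1/2}h(y)^{1/2}$, and its transpose is $K^{\mathsf T}=-K$. It follows that $(K^*K)^{\mathsf T}=KK^*$ and $N^{\mathsf T}=-N$.

With $K_y:=K(\cdot,y)$, the kernels of $P$ and $L$ are given at every point by
\[
P(x,y)=\langle K_x,(1+KK^*)^{-1}K_y\rangle,\qquad L(x,y)=-\int K_x\,(N^*K_y).
\]
Put $\rho(x):=P(x,x)$. Since $N^*$ is antisymmetric, these formulas give
\begin{equation}\label{eq:kernel}
|P(x,y)|^2\le\rho(x)\rho(y),\qquad\int|P(w,y)|^2\dd w\le\rho(y),\qquad L(y,y)=0 .
\end{equation}

\subsection{Schatten bounds}

\begin{lemma}\label{lem:schatten}
Let $r\in(1,2)$ and $1/r=1/r_1+1/r_2$ with $r_1,r_2\in[2,\infty)$. Then
\[
\|fS_\nu g\|_{\mathfrak S_r}\lesssim\nu^{1/r-1/2}\|f\|_{r_1}\|g\|_{r_2}.
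\]
\end{lemma}

\begin{proof}
We have $S_\nu=\int_0^\nu\overline{[x,y]}\,e^{-\sigma d^2}\dd\sigma$. The projection $\Pi_x=\xi(x)\xi(x)^*$ is an affine function of $x\in\R^3$, and $[x,y]=\det\big(\xi(x),(\Pi_y-\Pi_x)\xi(y)\big)$. Thus $\overline{[x,y]}$ is a finite sum of terms $b(x)(x-y)_i\,\tilde b(y)$ with $b,\tilde b$ bounded.

Define operators $G_0,\dots,G_3\colon L^2(\Sp)\to L^2(\R^3)$ by the kernels
\[
G_0(w,x)=\sigma^{3/4}e^{-\sigma|x-w|^2/2},\qquad G_i(w,x)=\sigma^{1/2}(x-w)_i\,G_0(w,x).
\]
A Gaussian integration shows that $(x-y)_i\,e^{-\sigma d^2}=2\pi^{-3/2}\sigma^{-1/2}\,G_i^*G_0(x,y)$.

For $0\le i\le3$ we have $\|G_if\|_{\mathfrak S_2}\lesssim\|f\|_2$. The kernel of $G_i^*G_i$ is $O(e^{-\sigma d^2/2})$, so Schur's test gives $\|G_i\|\lesssim\sigma^{-1/2}$. By interpolation, $\|G_if\|_{\mathfrak S_s}\lesssim\sigma^{1/s-1/2}\|f\|_s$ for $s\ge2$. H\"older's inequality for Schatten norms now bounds $\|fS_\nu g\|_{\mathfrak S_r}$ by
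\[
C\|f\|_{r_1}\|g\|_{r_2}\int_0^\nu\sigma^{1/r-3/2}\dd\sigma,
\]
and the integral converges because $r<2$.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\int\rho^2\lesssim\nu^2\int h^q$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be bounded and $r=q/2=7/4$. We use $x/(1+x)\le x^{r/2}$ and the Araki--Lieb--Thirring inequality \cite{Ara90}, which states that $\Tr(V^sU^sV^s)\le\Tr(VUV)^s$ for $U,V\ge0$ and $0<s\le1$. They give
\[
\int g\rho\le\Tr\big(g^{1/2}(K^*K)^{r/2}g^{1/2}\big)\le\|Kg^{1/r}\|_{\mathfrak S_r}^r .
\]
By Lemma~\ref{lem:schatten} with $(r_1,r_2)=(7,7/3)$ and H\"older's inequality,
\[
\|Kg^{1/r}\|_{\mathfrak S_r}\lesssim\nu^{1/r}\|h^{1/2}\|_7\,\|h^{1/2}g^{4/7}\|_{7/3}\le\nu^{1/r}\|h\|_q\|g\|_2^{1/r}.
\]
Hence $\int g\rho\lesssim\nu\|h\|_q^{q/2}\|g\|_2$, and we conclude by duality.
\end{proof}

\subsection{Cancellation near the diagonal}

\begin{proposition}\label{prop:cancel}
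We have
\begin{align}
\nu\iint e^{-\nu d^2/2}\,h(x)^{1/2}h(y)^{1/2}\,|L(x,y)|&\lesssim\nu\int h^q,\label{eq:L1}\\
\iint e^{-\nu d^2}\big(|L(x,y)|^2+|P(x,y)|^2\big)&\lesssim\nu\int h^q.\label{eq:L2}
\end{align}
\end{proposition}

\begin{proof}
Given $x,y$, choose $\omega\in\C$ with $|\omega|=1$ and $|\xi(x)-\omega\xi(y)|\le\sqrt2\,d(x,y)$. Then $|[x,w]-\omega[y,w]|\le\sqrt2\,d(x,y)$ for all $w$. The function $z\mapsto(1-e^{-\nu|z|^2})/z$ on $\C$ has gradient $O(\nu/(1+\nu|z|^2))$. Therefore
\[
\nu^{1/2}\big|S_\nu(x,w)-\omega^{-1}S_\nu(y,w)\big|\lesssim\frac{\nu\,b(x,y)}{1+\nu d(y,w)^2},\qquad b:=(1+\nu d^2)^{3/2}.
\]
Now $L(x,y)=\nu^{1/2}h(x)^{1/2}\int S_\nu(x,w)h(w)^{1/2}P(w,y)\dd w$. Because $L(y,y)=0$, we may subtract $\omega^{-1}S_\nu(y,w)$ from $S_\nu(x,w)$ in this formula.

For $k\ge0$ let $\mathsf A_kf(y)=\nu4^{-k}\int_{\nu d(y,w)^2\le4^k}f(w)\dd w$. Each $\mathsf A_k$ is a contraction on every $L^s$, $s\geq1$. We obtain
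\begin{equation}\label{eq:Lsum}
|L(x,y)|\lesssim b(x,y)\,h(x)^{1/2}\sum_{k\ge0}I_k(y),\qquad I_k(y):=\mathsf A_k\big(h^{1/2}|P(\cdot,y)|\big)(y).
\end{equation}
The two inequalities in \eqref{eq:kernel} give, respectively,
\begin{equation}\label{eq:Ik}
I_k\le\rho^{1/2}\,\mathsf A_k(h^{1/2}\rho^{1/2}),\qquad I_k\le2^{-k}\nu^{1/2}\rho^{1/2}(\mathsf A_kh)^{1/2}.
\end{equation}

Put $f=h+(\rho/\nu)^{4/7}$. Then $\|f\|_q\lesssim\|h\|_q$ by Lemma~\ref{lem:rho}. The bounds \eqref{eq:Ik} are at most $\nu f^{7/8}\mathsf A_k(f^{11/8})$ and $2^{-k}\nu f^{7/8}$. Their geometric mean with weights $9/11$ and $2/11$ yields
\[
I_k\le2^{-2k/11}\,\nu f^{7/8}\big(\mathsf A_kf^{11/8}\big)^{9/11},\qquad\text{so}\qquad\sum_k\|I_k\|_{q/2}\lesssim\nu\|h\|_q^2 .
\]
The kernel $\nu b\,e^{-\nu d^2/2}$ is bounded on $L^q$, uniformly in $\nu$. Since $1+\frac12+2=q$, H\"older's inequality and \eqref{eq:Lsum} bound the left-hand side of \eqref{eq:L1} by $C\|h\|_q\cdot\|h\|_q^{1/2}\cdot\nu\|h\|_q^2$. This proves \eqref{eq:L1}.

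For \eqref{eq:L2}, the second bound in \eqref{eq:Ik} gives
\[
|L(x,y)|^2\lesssim\nu\,b(x,y)^2\,h(x)\,\rho(y)\sum_k2^{-k}\mathsf A_kh(y).
\]
The contribution of $L$ is thus at most $C\|h\|_4^2\|\rho\|_2$. By \eqref{eq:kernel} and Schur's test, that of $P$ is at most $\nu^{-1}\|\rho\|_2^2$. We conclude by Lemma~\ref{lem:rho} and $h^4\le h^q$.
\end{proof}

\section{Flow of the determinant}

\subsection{Set-up of the flow}

Fix a smooth function $H\colon\R\to(0,1)$ with $H'>0$, equal to $e^\theta$ for $\theta\le-1$ and to $1-e^{-\theta}$ for $\theta\ge1$. Then $|H''|+|H'''|\lesssim H'\lesssim H$. Let $\tau>0$, which stands for $m^2$, and set
\[
\theta_t:=\log(\tau^{1/2}u_t),\qquad h_t:=H(\theta_t),\qquad\zeta_t:=\nu^{-1}\Delta\theta_t,\qquad
\nn_t:=\nu\int\big(h_t^q+h_t^4|\zeta_t|\big).
\]
Let $K_t$ be the operator \eqref{eq:K} built from $\nu=e^{2t}$ and $h_t$. Define
\begin{equation}\label{eq:Psi}
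\Psi_t:=\log\det(1+K_t^*K_t)+r_t[h_t,h_t],\qquad r_t:=\nu\big(T_t-|S_\nu|^2\big).
\end{equation}
In this section, moduli of kernels and their products with $\dot C_t$ are taken pointwise.

\begin{proposition}\label{prop:ito}
We have $\mathrm d\Psi_t=\mathcal B_t\dd t+\mathrm d\mathcal M_t$, where $\mathcal M$ is a continuous local martingale with $\mathcal M_0=0$. With deterministic constants independent of $t$ and $\tau$,
\[
|\Psi_0|\lesssim1+\|\zeta_0\|_1,\qquad|\mathcal B_t|\lesssim\nn_t,\qquad\mathrm d\langle\mathcal M\rangle_t\lesssim\nn_t\dd t .
\]
\end{proposition}

We drop the index $t$ for the rest of the section, and first estimate the counterterm.

\subsection{Bounds on the counterterm}

Call $f=\Phi(\theta)$ \emph{dominated} if $\Phi$ is a fixed function with $|\Phi|\lesssim H$ and $|\Phi'|\lesssim H'$. Then $|f|\lesssim h$ and $|\delta f|\lesssim|\delta h|$.

\begin{lemma}\label{lem:counter}
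Let $k$ be $r$ or $\dot Cr$, and let $f,g$ be dominated. For every smooth $v$,
\begin{equation}\label{eq:counter}
|k[f,gv]|\lesssim\nn^{1/2}\big(\nu^{1/2}\|v\|_2+\|\nabla v\|_2\big).
\end{equation}
If $g$ vanishes where $\theta\le-1$, then also $|k[f,g]|\lesssim\nn$.
\end{lemma}

\begin{proof}
We have $k=\nu^2\chi(\nu d^2)$, where $\chi(s)$ is $s^{-1}\big(\ee(s)-(1-e^{-s})^2\big)$ or this function times $e^{-s}$. In both cases $\chi(s)=cs^{-1-a^2/2}+O(s^{-a^2/2})$ near zero, and $\chi$ decays exponentially. Thus the finite part in \eqref{eq:form} is $O(\nu)$.

For smooth $f_1$, the mean of $|\delta f_1|^2$ over pairs with $d^2=s$ is at most $Cs\|\nabla f_1\|_2^2$. This follows by integrating along geodesics and using rotation invariance. Since $\int|\chi(s)|(s^{1/2}+s)\dd s<\infty$, we get
\begin{equation}\label{eq:differences}
\iint|k||\delta f_1||\delta f_2|\lesssim\|\nabla f_1\|_2\|\nabla f_2\|_2,\qquad
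\iint|k||\delta f_1||f_2(x)|\lesssim\nu^{1/2}\|\nabla f_1\|_2\|f_2\|_2 .
\end{equation}
Next, $H'\lesssim H$ and an integration by parts give
\begin{equation}\label{eq:gradient}
\|\nabla(h^2)\|_2^2\lesssim\int\nabla(h^4)\cdot\nabla\theta=-\nu\int h^4\zeta\le\nn .
\end{equation}
Both $|\delta h|^2$ and $|\delta h|\,h(y)$ are at most $|\delta(h^2)|$. As $\delta(gv)=v(x)\delta g+g(y)\delta v$, it follows that
\[
|\delta f|\,|\delta(gv)|\lesssim|\delta(h^2)|\big(|v(x)|+|\delta v|\big).
\]
Together with \eqref{eq:differences}, \eqref{eq:gradient} and $\nu\int h^2|v|\le\nn^{1/2}\nu^{1/2}\|v\|_2$, this proves \eqref{eq:counter}.

For the last claim, $\delta g\neq0$ forces $h(x)+h(y)\ge1/e$. Hence $|\delta f\,\delta g|\lesssim|\delta(h^2)|^2$. Likewise $|fg|\lesssim h^q$. We apply \eqref{eq:differences} and \eqref{eq:gradient} again.
\end{proof}

\subsection{Drift and quadratic variation}

\begin{proof}[Proof of Proposition~\ref{prop:ito}]
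At $t=0$ we have $0\le\log\det(1+K^*K)\le\Tr K^*K\le1$ and $|r[h,h]|\lesssim1+\|\nabla h\|_2^2$. As in \eqref{eq:gradient}, $\|\nabla h\|_2^2\lesssim\int\nabla(h^2)\cdot\nabla\theta\le\|\zeta_0\|_1$. This bounds $\Psi_0$.

The functional $\Psi_t$ is a smooth function of $t$ and of $X_t$ in a Sobolev space of high order, so It\^o's formula applies. Since $\mathrm d\theta=a\dd W-aQ\dd t$, the capped mass satisfies
\[
\mathrm d(\nu^{1/2}h)=\nu^{1/2}\big(ah'\dd W+\beta\dd t\big),\qquad h':=H'(\theta),\quad\beta:=\big(H-aQH'+\tfrac{a^2}2H''\big)(\theta).
\]
The functions $h$, $h'$ and $\beta$ are dominated. By \eqref{eq:parameters}, $\beta$ and $h'-h$ vanish where $\theta\le-1$. Put $g=h'/h$.

To differentiate the determinant, introduce
\[
\mathbf K=\begin{pmatrix}0&K\\-K^*&0\end{pmatrix},\qquad
\mathbf G=\mathbf K(1+\mathbf K)^{-1}=\begin{pmatrix}P^{\mathsf T}&N\\-N^*&P\end{pmatrix}.
\]
Replacing $h$ by $h(1+\varepsilon f)$ turns $\det(1+K^*K)$ into $\det(1+\mathbf K+\varepsilon\mathbf Kf)$. The first two derivatives of its logarithm at $\varepsilon=0$ are
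\[
\Tr(\mathbf Gf)=2\int f\rho,\qquad-\Tr(\mathbf Gf\mathbf Gf)=2\iint f(x)f(y)\big(|N|^2-|P|^2\big).
\]
Let $\dot K=\nu^{1/2}h^{1/2}(\partial_tS_\nu)h^{1/2}$. The drift of $\log\det(1+K^*K)$ is therefore
\[
2\re\Tr(\dot K^*N)+2\int\frac\beta h\,\rho+a^2\iint\dot C\,g(x)g(y)\big(|N|^2-|P|^2\big).
\]
By \eqref{eq:Tdot}, the drift of $r[h,h]$ is
\[
-2\re\Tr(\dot K^*K)-a^2\iint\dot C|K|^2+2r[h,\beta]+a^2(\dot Cr)[h',h']-a^2(\dot Cr)[h,h].
\]
Adding the two expressions and using $N=K-L$, we find
\begin{align*}
\mathcal B={}&-2\re\iint\overline{(\dot K+a^2\dot CK)}\,L+a^2\iint\dot C\big(|L|^2-|P|^2\big)\\
&+2\int\frac\beta h\,\rho+a^2\iint\dot C\big(g(x)g(y)-1\big)\big(|N|^2-|P|^2\big)\\
&+2r[h,\beta]+a^2(\dot Cr)[h'+h,h'-h].
\end{align*}
The first line is $O(\nn)$ by Proposition~\ref{prop:cancel}, because
\[
|\dot K|+\dot C|K|\lesssim\nu e^{-\nu d^2/2}h(x)^{1/2}h(y)^{1/2}.
\]
In the second line, $|\beta/h|\lesssim h^{q/2}$, $|g(x)g(y)-1|\lesssim h(x)^q+h(y)^q$ and $|N|^2\le2\nu^2+2|L|^2$. This line is therefore $O(\nn)$ by Lemma~\ref{lem:rho} and \eqref{eq:L2}. The third line is $O(\nn)$ by Lemma~\ref{lem:counter}.

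Finally, $\mathrm d\mathcal M=\Gamma(\mathrm dW)$, where $\Gamma(v)=2a\int g\rho v+2a\,r[h,h'v]$. By Lemmas~\ref{lem:rho} and~\ref{lem:counter}, $|\Gamma(v)|$ is bounded by the right-hand side of \eqref{eq:counter}. Hence $\Gamma(v)=\int(\nu^{1/2}f_0v+f_1\cdot\nabla v)$ with $\|f_0\|_2^2+\|f_1\|_2^2\lesssim\nn$. Now \eqref{eq:bracket} bounds the bracket.
\end{proof}

\section{Large fields and the area}

Define $\mathcal N:=\|\zeta_0\|_1+\int_0^\infty\nn_t\dd t$. This random variable depends on $\tau$.

\begin{proposition}\label{prop:area}
For every $k>0$ there are $\mu_k,C_k<\infty$ such that
\[
\E\exp\big(k\mathcal N-\mu_k\tau^{p/2}A\big)\le C_k\qquad\text{for all }\tau>0 .
\]
\end{proposition}

We have $\mathrm d\zeta=-2\zeta\dd t+a\nu^{-1}\Delta\mathrm dW$. For a smooth function $f(\theta,\zeta)$, the process $\nu\int f(\theta_t,\zeta_t)$ thus has drift $\nu\int\mathcal Af$, where
\[
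\mathcal A=2-aQ\,\partial_\theta+\frac{a^2}2\partial_\theta^2-2\zeta\,\partial_\zeta+c_1(t)\,\partial_\theta\partial_\zeta+c_2(t)\,\partial_\zeta^2
\]
and $c_1,c_2$ are bounded and deterministic. By \eqref{eq:bracket}, its bracket has density at most $C\nu\int(f_\theta^2+f_\zeta^2)$. We need one test function for each of the two terms in $\nn_t$.

\subsection{Two test functions}

\begin{lemma}\label{lem:G}
There are smooth positive functions $G,I$ of $\theta$ such that
\[
G\le e^{p\theta},\qquad\mathcal AG\gtrsim I,\qquad(G')^2\lesssim I,\qquad
\lim_{\theta_*\to\infty}\ \inf_\theta\frac{I(\theta+\theta_*)}{H(\theta)^q}=\infty .
\]
\end{lemma}

\begin{proof}
As $\gamma<2$ and $p<q$, we can choose $\eta\in(0,1]$ with $p+\eta\le q$ and $\gamma^2(p+\eta)<4p$. Let
\[
\sigma=(1+e^{-\eta\theta})^{-1},\qquad\kappa=\sigma^{p/\eta},\qquad G=p\int_{-\infty}^\theta\kappa,\qquad I=\int_{-\infty}^\theta\kappa\sigma .
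\]
Then $\kappa\le e^{p\theta}$, so $G\le e^{p\theta}$. From $\kappa'=p\kappa(1-\sigma)$ we get $G=\kappa+pI$. From $(\kappa\sigma)'\le(p+\eta)\kappa\sigma$ we get $\kappa\sigma\le(p+\eta)I$. Since $2-\gamma Q+\gamma^2/2=0$,
\[
\mathcal AG=2pI-\frac{\gamma^2}2\kappa\sigma\ge\Big(2p-\frac{\gamma^2}2(p+\eta)\Big)I .
\]
Also $(G')^2=p^2\kappa^2\le p^2\kappa\sigma\lesssim I$. Finally, $I(\theta)\gtrsim\log(1+e^{(p+\eta)\theta})$. By concavity of the logarithm, for $\theta_*\ge1$,
\[
I(\theta+\theta_*)\gtrsim\theta_*\min(1,e^{(p+\eta)\theta})\gtrsim\theta_*H(\theta)^q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:J}
There are smooth positive functions $J,V$ of $(\theta,\zeta)$ such that, with $h=H(\theta)$,
\[
J\lesssim\langle\zeta\rangle^2,\qquad\mathcal AJ\le-\tfrac12V+Ch^4,\qquad J_\theta^2+J_\zeta^2+h^4\zeta^2\lesssim V .
\]
\end{lemma}

\begin{proof}
Let $j(s)=\log^2(1+e^{2s})$. Direct differentiation shows that
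\[
0<j''\lesssim j',\qquad2j\le(s_++C)j',\qquad j'\lesssim\min(e^{4s},1+s_+).
\]
Take $s=\log H(\theta)+\langle\zeta\rangle$, $J=j(s)$ and $V=\langle\zeta\rangle j'(s)$. The first and second derivatives of $s$ are bounded, and $s_+\le\langle\zeta\rangle$. Hence $J\lesssim\langle\zeta\rangle^2$ and
\[
\mathcal AJ\le2j-2\langle\zeta\rangle j'+Cj'\le(C'-\langle\zeta\rangle)\,j' .
\]
If $\langle\zeta\rangle\ge2C'$, this is at most $-V/2$. Otherwise $j'(s)\lesssim h^4$. This proves the bound on $\mathcal AJ$.

Next, $J_\theta^2+J_\zeta^2\lesssim(j')^2\lesssim V$. Since $h\le1$,
\[
j'(s)=4\log\big(1+h^2e^{2\langle\zeta\rangle}\big)\frac{h^2e^{2\langle\zeta\rangle}}{1+h^2e^{2\langle\zeta\rangle}}\ge4\cdot2h^2\langle\zeta\rangle\cdot\frac{h^2}2,
\]
which gives $V\gtrsim h^4\zeta^2$.
\end{proof}

\subsection{The supermartingale}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Put
\[
U_t:=\varepsilon\,\nu\int\big[J(\theta_t,\zeta_t)-G(\theta_t+\theta_*)\big].
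\]
By Lemmas~\ref{lem:G} and~\ref{lem:J}, its bracket has density at most $C\varepsilon^2\nu\int[V+I(\theta_t+\theta_*)]$. If $\varepsilon$ is small, independently of $\theta_*$, the drift of $U$ plus half this density is at most
\begin{equation}\label{eq:super}
\varepsilon\,\nu\int\Big[-\tfrac14V-c\,I(\theta_t+\theta_*)+Ch_t^4\Big]
\end{equation}
for some $c>0$. Moreover, $U_0\le C\varepsilon\int\langle\zeta_0\rangle^2$, and $\zeta_0(x)=a\Delta X_0(x)$ is Gaussian with a law independent of $x$ and $\tau$. By Jensen's inequality, we may fix $\varepsilon$ so small that
\[
C_k:=\sup_{\tau,\theta_*}\E\exp\big(U_0+k\|\zeta_0\|_1\big)<\infty\qquad\text{for every }k.
\]

Given $k$, we have $kh^4|\zeta|\le\varepsilon V/4+C(k)h^4$. By the last assertion of Lemma~\ref{lem:G}, we can choose $\theta_*$ so large that \eqref{eq:super} is at most $-k\nn_t$. Then
\[
\exp\Big(U_t+k\|\zeta_0\|_1+k\int_0^t\nn_s\dd s\Big)
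\]
is a positive local supermartingale, so its mean is at most $C_k$. Since $G\le e^{p\theta}$, we have $U_t\ge-\varepsilon e^{p\theta_*}\tau^{p/2}A_t$. Fatou's lemma gives the result with $\mu_k=\varepsilon e^{p\theta_*}$.
\end{proof}

\section{Construction of the massive quantum sphere}

Adding a constant $c$ to the field multiplies $M$ and $\lambda_j$ by $e^{ac}$, and $F^\varepsilon$ by $e^{2ac}$. It is therefore enough to prove Theorems~\ref{thm:det} and~\ref{thm:order} for $\phi=X$, and we have
\begin{equation}\label{eq:scaling}
D(m;\phi+c)=D(me^{ac};\phi).
\end{equation}

\subsection{Convergence of the determinants}

\begin{proposition}\label{prop:exp}
For every $\tau>0$, the limit $\Psi(\tau):=\lim_{t\to\infty}\Psi_t$ exists almost surely. For every $k>0$ there are $\mu_k,C_k<\infty$ such that
\begin{equation}\label{eq:exp}
\E\exp\big(k|\Psi(\tau)|-\mu_k\tau^{p/2}A\big)\le C_k\qquad\text{for all }\tau>0.
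\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:area} shows that $\mathcal N<\infty$ almost surely. By Proposition~\ref{prop:ito}, $\Psi_t$ converges, $\langle\mathcal M\rangle_\infty\le C\mathcal N$ and $|\Psi(\tau)|\le C(1+\mathcal N)+|\mathcal M_\infty|$. Hence
\[
e^{k|\Psi(\tau)|}\le e^{C(k+k^2)(1+\mathcal N)}\sum_\pm e^{\pm k\mathcal M_\infty-k^2\langle\mathcal M\rangle_\infty}.
\]
Each term of the sum has second moment at most one. The Cauchy--Schwarz inequality and Proposition~\ref{prop:area} give \eqref{eq:exp}.
\end{proof}

By Jensen's inequality, \eqref{eq:exp} implies
\begin{equation}\label{eq:mean}
\E|\Psi(\tau)|\lesssim1+\tau^{p/2}.
\end{equation}
Write $\Theta(s):=s-\log(1+s)\ge0$.

\begin{proposition}\label{prop:identify}
Almost surely $\mathcal K$ is compact and $\sum_j\lambda_j^4<\infty$. For each $\tau>0$, almost surely
\begin{equation}\label{eq:identify}
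\Psi(\tau)=\tau F-\sum_j\Theta(\tau\lambda_j^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_{t,j}$ be the singular values of the kernel $S_\nu$ on $L^2(M_t\dd x)$. By Lemma~\ref{lem:chaos}(i), we eventually have $\theta_t\le-1$ everywhere. For such $t$, definition \eqref{eq:Psi} reads
\begin{equation}\label{eq:late}
\Psi_t=\tau F_t-\sum_j\Theta(\tau\lambda_{t,j}^2).
\end{equation}

We first show that $\lambda_{t,j}\to\lambda_j$. For $\sigma\le\nu\le\infty$ we have $|S_\nu-S_\sigma|\le e^{-\sigma d^2}/d$, where $S_\infty=S$. By Schur's test and Lemma~\ref{lem:chaos}(ii), this difference has operator norm $O(\sigma^{-\eta/2})$ on $L^2(M)$ and on all the spaces $L^2(M_t\dd x)$. In particular $\mathcal K$ is compact.

For fixed $\sigma$, each trace $\Tr(S_\sigma^*S_\sigma)^n$ is the integral of a continuous function, since the phases of $\xi$ cancel. These traces converge as $M_t\dd x\to M$, and hence so do the singular values of $S_\sigma$. Letting $\sigma\to\infty$ proves $\lambda_{t,j}\to\lambda_j$.

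By \eqref{eq:late} with $\tau=1$, the sums $\sum_j\Theta(\lambda_{t,j}^2)$ stay bounded as $t\to\infty$. As $\lambda_{t,1}$ is bounded, so is $\sum_j\lambda_{t,j}^4$. Thus $\sum_j\lambda_j^4<\infty$, and $\lambda_{t,j}=O(j^{-1/4})$ uniformly for large $t$.

Take any sequence of times along which $\sum_j\lambda_{t,j}^4\to\sum_j\lambda_j^4+2b$; necessarily $b\ge0$. Since $\Theta(s)=s^2/2+O(s^3)$, along this sequence
\[
\sum_j\Theta(\tau\lambda_{t,j}^2)\longrightarrow\sum_j\Theta(\tau\lambda_j^2)+b\tau^2 .
\]
Hence $\Psi(\tau)\le\tau F-b\tau^2$ for all positive integers $\tau$. But $p<4$, so \eqref{eq:mean} and Fatou's lemma show that almost surely $\liminf|\Psi(\tau)|/\tau^2=0$ along the integers. Therefore $b=0$, and \eqref{eq:identify} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Convergence and summability are Propositions~\ref{prop:F} and~\ref{prop:identify}. The antilinear map $f\mapsto\overline{\mathcal Kf}$ has square $-\mathcal K^*\mathcal K$. Each eigenspace of $\mathcal K^*\mathcal K$ with positive eigenvalue thus carries an antilinear map with square $-1$, and has even dimension. This gives $\lambda_{2j-1}=\lambda_{2j}$, and \eqref{eq:identify} becomes $\Psi(m^2)=2\log D(m)$ for real $m\neq0$.

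For a M\"obius map $g$ there is a unimodular function $\omega$ with
\[
S(gx,gy)\,|g'(x)|^{1/2}|g'(y)|^{1/2}=\omega(x)\,S(x,y)\,\omega(y).
\]
By \eqref{eq:coordinate}, the change of coordinates replaces $M$ by $|g'|^{-1}g^*M$. The map $f\mapsto|g'|^{1/2}f\circ g$ is unitary between the two $L^2$ spaces, so the singular values are unchanged.

The same change replaces $F^\varepsilon$ by $F^{\varepsilon,\ell}$, where $\ell(x,y)=|(g^{-1})'(x)|^{-1/2}|(g^{-1})'(y)|^{-1/2}$. By Proposition~\ref{prop:F}, the limit $F$ is unchanged too.
\end{proof}

\subsection{Complex masses and the spectral exponent}

From now on $\Psi(\tau)$ denotes the right-hand side of \eqref{eq:identify}, and $Y(\tau):=|\Psi(\tau)|+|\Psi(2\tau)|$.

\begin{lemma}\label{lem:complex}
If $|m|^2\le\tau$, then $\log|D(m)|\le CY(\tau)$. If $m$ is also real, then $\log D(m)\ge-Y(\tau)$.
\end{lemma}

\begin{proof}
The function $f(u)=\Psi(u\tau)$ is concave on $[0,\infty)$, and $f(0)=0$. This gives the lower bound, as well as $f(2)-f(1)\le f'(1)\le f(1)$. With $\pi_j=\tau\lambda_j^2/(1+\tau\lambda_j^2)$, we have
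\[
\sum_j\pi_j^2\le-\sum_j\log(1-\pi_j^2)=2f(1)-f(2).
\]
Write $m^2=u\tau$ with $|u|\le1$. Then $1+m^2\lambda_j^2=(1+\tau\lambda_j^2)(1+(u-1)\pi_j)$. The inequality $\log|1+w|\le\re w+|w|^2/2$ yields
\[
2\log|D(m)|\le f(1)+\re(u-1)\,f'(1)+\tfrac12|u-1|^2\sum_j\pi_j^2\lesssim Y(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By \eqref{eq:mean} and the Borel--Cantelli lemma, $Y(2^n)\le2^{np/2+o(n)}$. By Lemma~\ref{lem:complex}, $D$ has order at most $p$. Its zeros are $\pm i/\lambda_{2j}$, so $\sum_j\lambda_j^r$ is finite for every $r$ larger than its order. It remains to prove divergence for $1\le r<p$.

Let $B$ be a cap of radius $\delta$. After a rotation its centre is $z=0$, so that $|\xi_1|\le\delta$ and $|\xi_2|\le1$ on $B$. By antisymmetry,
\[
M(B)^2=2\iint_{B\times B}\xi_1(x)S(x,y)\xi_2(y)\dd M\dd M\le2\delta\,M(B)\,\|\mathbf 1_B\mathcal K\mathbf 1_B\| .
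\]
For disjoint caps $B_i$ of radii $\delta_i$ we deduce
\[
\sum_j\lambda_j^r\ge\sum_i\|\mathbf 1_{B_i}\mathcal K\mathbf 1_{B_i}\|^r\ge\sum_i\Big(\frac{M(B_i)}{2\delta_i}\Big)^r .
\]
By Lemma~\ref{lem:chaos}(iii), for $M_\gamma$-almost every $x$,
\[
\delta^{-1}M(B(x,\delta))=\delta^{a(Q-\gamma)+o(1)},\qquad M_\gamma(B(x,\delta))=\delta^{\gamma(Q-\gamma)+o(1)}.
\]
Since $ra<\gamma<Q$, the ratio of the $r$th power of the first quantity to the second tends to infinity. For any $k$, the Vitali--Besicovitch theorem then provides disjoint caps that cover $M_\gamma$-almost all of $\Sp$ and satisfy $(M(B_i)/2\delta_i)^r\ge kM_\gamma(B_i)$. Thus $\sum_j\lambda_j^r\ge kA$ for every $k$.
\end{proof}

\subsection{Integration over surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Appendix~\ref{app:sphere}, $\QS$ is the law of $\hat X:=X-\gamma^{-1}\log A$ under a weight that lies in $L^{1+\eta}$ for some $\eta>0$. As $k$ is arbitrary, H\"older's inequality reduces \eqref{eq:main} to the same bound for $\hat X$ without the weight. By \eqref{eq:scaling}, $D(m;\hat X)=D(mA^{-1/p};X)$.

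For $j\in\mathbb Z$, let $E_j=\{e^j\le A<e^{j+1}\}$ and $\tau_j=R^2e^{-2j/p}$. On $E_j$ we have $\tau_j^{p/2}A\le eR^p$, and $|mA^{-1/p}|^2\le\tau_j$ whenever $|m|\le R$. By Lemma~\ref{lem:complex}, the unweighted expectation is at most
\[
2\sum_j\E\big[e^{CkY(\tau_j)}\mathbf 1_{E_j}\big]\le2\sum_j\E\big[e^{2CkY(\tau_j)}\mathbf 1_{E_j}\big]^{1/2}\,\mathbb P(E_j)^{1/2}\le C'e^{C'R^p}\sum_j\mathbb P(E_j)^{1/2}.
\]
The last step uses \eqref{eq:exp} at $\tau_j$ and $2\tau_j$. By \eqref{eq:moments}, $\E[A+A^{-1}]<\infty$, so $\mathbb P(E_j)\lesssim e^{-|j|}$. This proves \eqref{eq:main}.

Analyticity of $Z$ follows by dominated convergence. For real $m$, we have $D(m)>0$ and $Z(m)\ge1/\E_\QS[D(m)^{-1}]$, which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
By Theorem~\ref{thm:main}, $|Z(mA^{1/p})|\le Ce^{C|m|^pA}$. Thus $\mathcal Z_n(\mu,\cdot)$ is holomorphic in the disc $C|m|^p<\mu$. Cauchy's formula and Fubini's theorem identify its Taylor coefficients.

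For real $m$ the integrand is positive, and by scaling its abscissa of convergence in $\mu$ has the form $f_\gamma|m|^p$. The two-sided bound on $Z$ shows that $f_\gamma$ is finite.
\end{proof}

\appendix

\section{Estimates for the chaos measures}\label{app:chaos}

\begin{proof}[Proof of Lemma~\ref{lem:chaos}]
(i) Cover $\Sp$ by $O(e^{2n})$ caps $B(x_0,e^{-n})$. On $[n,n+1]\times B(x_0,e^{-n})$, consider the Gaussian fields $X_t(x)-X_n(x_0)$ and $e^{-n}\nabla X_t(x)$. They have bounded variance, and their increments have variance $O(|t-t'|+e^{2n}d^2)$. By the inequalities of Dudley and Borell--TIS, their suprema have Gaussian tails uniformly in $n$. Also, $X_n(x_0)$ has variance $n+O(1)$. A union bound and the Borel--Cantelli lemma give $\max X_t\le2t+o(t)$ and the gradient bound.

(ii) For $\beta=a$ and $s=2/a$, the exponent in \eqref{eq:moments} equals $2+s+2(Q-2)$. By Doob's inequality, the mass of a given cap of radius $\delta$ ever exceeds $\delta^{1+\eta}$ with probability $O(\delta^{2+2(Q-2)-s\eta})$. Choose $\eta$ with $s\eta<2(Q-2)$, and sum over $O(\delta^{-2})$ caps for each dyadic $\delta$.

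(iii) Fix $x$. Applying \eqref{eq:moments} with small exponents of both signs gives $M_\beta(B(x,\delta))=\delta^{2+\beta^2/2+o(1)}$ almost surely. By Girsanov's theorem, weighting the law by $M_\gamma(\mathrm dx)$ multiplies $M_\beta$ by a constant times $d(x,\cdot)^{-\beta\gamma}$. The lower bound follows at once. The upper bound follows by summing over dyadic annuli, since $2+\beta^2/2-\beta\gamma>0$.
\end{proof}

\section{Gauge fixing on the sphere}\label{app:sphere}

For distinct points $\mathbf x=(x_1,x_2,x_3)$, let
\[
\phi_{\mathbf x}=X+\gamma\sum_{i=1}^3\big(c_0-\log d(x_i,\cdot)\big),
\]
and let $A_{\mathbf x}$ be its area. We use the following results of \cite{DKRV16}, in the form stated in \cite[Sec.~2.2]{AHS17}.

The moment $\E[A_{\mathbf x}^s]$ is finite for all $s<4/\gamma^2-1$. The unit-area quantum sphere with marked points $\mathbf x$ is the law of $\phi_{\mathbf x}-\gamma^{-1}\log A_{\mathbf x}$ under the normalised weight $A_{\mathbf x}^{2Q/\gamma-3}$. Its laws for different $\mathbf x$ are related by the change of coordinates $\phi\mapsto\phi\circ g+Q\log|g'|$.

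Fix disjoint caps $B_1,B_2,B_3$. We define $\QS$ as the law of $X-\gamma^{-1}\log A$ under the normalised weight
\[
\Omega:=A^{2Q/\gamma-3}\prod_{i=1}^3M_\gamma(B_i).
\]
By Girsanov's theorem, for $f\ge0$,
\begin{equation}\label{eq:girsanov}
\E\Big[f(X)\prod_iM_\gamma(B_i)\Big]=c\int_{B_1\times B_2\times B_3}\prod_{i<j}d(x_i,x_j)^{-\gamma^2}\,\E[f(\phi_{\mathbf x})]\dd\mathbf x .
\end{equation}
So $\QS$ is a mixture over $\mathbf x$ of the laws above. It describes the same random surface, with the marked points placed at random positions, and its field is admissible.

\begin{lemma}
We have $\E[\Omega^{1+\eta}]<\infty$ for some $\eta>0$.
\end{lemma}

\begin{proof}
Since $\prod_iM_\gamma(B_i)\le A^3$, we have $\Omega^{1+\eta}\le A^s\prod_iM_\gamma(B_i)$ with $s=(1+\eta)2Q/\gamma-3$. As $2Q/\gamma-3=4/\gamma^2-2$, we can choose $\eta>0$ with $s<4/\gamma^2-1$. By \eqref{eq:girsanov}, it suffices to bound $\E[A_{\mathbf x}^s]$ uniformly on $B_1\times B_2\times B_3$.

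For $s\le0$ we use $A_{\mathbf x}\ge A$ and \eqref{eq:moments}. For $s>0$ we use $A_{\mathbf x}\lesssim\sum_i\int d(x_i,\cdot)^{-\gamma^2}\dd M_\gamma$. Each summand is at most $A_{\mathbf x}$, so it has a finite moment of order $s$. By rotation invariance, its law does not depend on $x_i$.
\end{proof}

\begin{thebibliography}{BCCKM26}
\small
\bibitem[AHS17]{AHS17} J.~Aru, Y.~Huang and X.~Sun. Two perspectives of the 2D unit area quantum sphere and their equivalence. \emph{Comm. Math. Phys.} 356 (2017).
\bibitem[Ara90]{Ara90} H.~Araki. On an inequality of Lieb and Thirring. \emph{Lett. Math. Phys.} 19 (1990).
\bibitem[BCCKM26]{BCCKM26} N.~Barashkov, A.~Chandra, I.~Chevyrev, A.~Koller and A.~Mohamed. A variational approach for the 2D Abelian Yang--Mills--Higgs measure. arXiv preprint, 2026.
\bibitem[BG20]{BG20} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} 169 (2020).
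\bibitem[BK87]{BK87} D.~Boulatov and V.~Kazakov. The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents. \emph{Phys. Lett. B} 186 (1987).
\bibitem[BKe87]{BKe87} D.~Brydges and T.~Kennedy. Mayer expansions and the Hamilton--Jacobi equation. \emph{J. Stat. Phys.} 48 (1987).
\bibitem[BP24]{BP24} N.~Berestycki and E.~Powell. \emph{Gaussian free field and Liouville quantum gravity}. arXiv:2404.16642.
\bibitem[BW23]{BW23} N.~Berestycki and M.~D.~Wong. Weyl's law in Liouville quantum gravity. arXiv preprint, 2023.
\bibitem[Dav88]{Dav88} F.~David. Conformal field theories coupled to 2-D gravity in the conformal gauge. \emph{Mod. Phys. Lett. A} 3 (1988).
\bibitem[DHL25]{DHL25} M.~Duits, N.~Hayford and S.-Y.~Lee. The Ising model coupled to 2D gravity: genus zero partition function. \emph{SIGMA} 21 (2025), 079.
\bibitem[DK89]{DK89} J.~Distler and H.~Kawai. Conformal field theory and 2D quantum gravity. \emph{Nucl. Phys. B} 321 (1989).
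\bibitem[DKRV16]{DKRV16} F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas. Liouville quantum gravity on the Riemann sphere. \emph{Comm. Math. Phys.} 342 (2016).
\bibitem[DMS21]{DMS21} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).
\bibitem[DS88]{DS88} B.~Derrida and H.~Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51 (1988).
\bibitem[FKZ12]{FKZ12} F.~Ferrari, S.~Klevtsov and S.~Zelditch. Gravitational actions in two dimensions and the Mabuchi functional. \emph{Nucl. Phys. B} 859 (2012).
\bibitem[GK25]{GK25} C.~Garban and A.~Kupiainen. Energy field of critical Ising model and examples of singular fields in QFT. arXiv:2502.02554.
\bibitem[IZ06]{IZ06} Y.~Ishimoto and Al.~Zamolodchikov. Massive Majorana fermion coupled to two-dimensional gravity and the random-lattice Ising model. \emph{Theor. Math. Phys.} 147 (2006).
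\bibitem[LEL23]{LEL23} C.~de~Lacroix, H.~Erbin and V.~Lahoche. Gravitational action for a massive Majorana fermion in 2d quantum gravity. arXiv:2308.08342.
\bibitem[LRV22]{LRV22} H.~Lacoin, R.~Rhodes and V.~Vargas. Path integral for quantum Mabuchi K-energy. \emph{Duke Math. J.} 171 (2022).
\bibitem[LRV23]{LRV23} H.~Lacoin, R.~Rhodes and V.~Vargas. A probabilistic approach of ultraviolet renormalization in the boundary sine-Gordon model. \emph{Probab. Theory Related Fields} 185 (2023).
\bibitem[NB23]{NB23} M.~Namuduri and A.~Bilal. Effective gravitational action for 2D massive Majorana fermions on arbitrary genus Riemann surfaces. arXiv:2308.05802.
\bibitem[RV14]{RV14} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11 (2014).
\bibitem[Sei75]{Sei75} E.~Seiler. Schwinger functions for the Yukawa model in two dimensions with space-time cutoff. \emph{Comm. Math. Phys.} 42 (1975).
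\bibitem[Sim05]{Sim05} B.~Simon. \emph{Trace ideals and their applications}, 2nd ed. American Mathematical Society, 2005.
\bibitem[Zam05]{Zam05} Al.~Zamolodchikov. Perturbed conformal field theory on fluctuating sphere. arXiv:hep-th/0508044.
\end{thebibliography}

\end{document}
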